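# Fundamental and homogeneous bases of natural Hopf algebras of arbitrary nonsymmetric operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo built fundamental and homogeneous bases for the natural Hopf algebras of free nonsymmetric operads and asked whether the construction extends to all operads. We answer this question. On every generating set of every operad, the elements can be factorized so that the easterly wind order yields a fundamental basis whose product is a shuffle. When the factorizations are stable under joins, the posets are lattices with an explicit Möbius function, the shuffles are intervals, and the homogeneous basis is multiplicative. This covers all operads with a quadratic convergent presentation, and every operad once its generating set is suitably enlarged. The enlargement cannot be avoided: for some operads, no partial order that agrees with the easterly wind order in degrees at most two gives such bases. Finally, for free operads, we give a positive formula for the coproduct on the fundamental basis.

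## 1. Introduction

Several classical Hopf algebras have three bases $\mathsf E$, $\mathsf F$, $\mathsf H$, indexed by a poset $(X,\leq)$ and related by

$$\mathsf E_x=\sum_{y\geq x}\mathsf F_y,\qquad \mathsf H_x=\sum_{y\leq x}\mathsf F_y. \tag{1.1}$$

Their products are governed by two operations $/$ and $\backslash$ on $X$, through

$$\mathsf E_x\mathsf E_y=\mathsf E_{x/y},\qquad \mathsf H_x\mathsf H_y=\mathsf H_{x\backslash y} \tag{1.2}$$

and

$$\mathsf F_x\mathsf F_y=\sum_{x/y\,\leq\, z\,\leq\, x\backslash y}\mathsf F_z. \tag{1.3}$$

The Boolean, Tamari and weak orders play this role for noncommutative symmetric functions [GKLLRT95], binary trees and permutations [LR02]. The underlying mechanism is a Galois connection. It was developed by Aguiar and Sottile [AS05] and axiomatized by Bergeron, González D'León, Li, Pang and Vargas [BGLPV21].

The natural Hopf algebra $\mathbf N(\mathcal O)$ of a nonsymmetric operad $\mathcal O$ [ML14, BG16, Gir24] is defined through its $\mathsf E$-basis. Giraudo [Gir25] introduced the easterly wind order and used it to prove (1.1)–(1.3) when $\mathcal O$ is free. In [Gir25, Section 6] he asked for an extension to arbitrary operads, and proposed to obtain it by choosing one treelike factorization of each element. He also asked for explicit Möbius functions and for the coproduct on the new bases. We know of no other work on these questions.

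The discrete order satisfies (1.1)–(1.3) trivially, so the problem is to find orders that reflect the composition of $\mathcal O$. Our main contribution is to determine how far this can be done.

- The shuffle rule for the $\mathsf F$-basis holds for every operad and every generating set.
- All of (1.1)–(1.3) hold whenever the chosen factorizations are closed under joins. Every operad has such factorizations on some generating set. The resulting order is nondiscrete as soon as an element other than the unit has positive arity.
- In general, (1.1)–(1.3) cannot hold for an order that keeps all the easterly wind relations of degree two, however it is defined in higher degrees.

The paper is organized as follows.

Section 2 describes the easterly wind order in coordinates and establishes its basic properties.

Section 3 introduces hereditary normal forms. Theorem 3.1 shows that they always exist, and Theorem 3.2 gives the product on the associated fundamental basis.

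Section 4 concerns stable normal forms. Theorem 4.1 computes the Möbius function, Theorem 4.2 proves (1.2) and (1.3), and Theorem 4.5 constructs stable normal forms for every operad. For free operads, Theorem 4.2 specializes to the two main theorems of [Gir25].

Section 5 contains the obstructions. Proposition 5.1 characterizes the hereditary normal forms of monoids for which the $\mathsf H$-basis is multiplicative, and Theorem 5.2 is the impossibility result above.

Section 6 computes the coproduct on the fundamental basis of a free operad (Theorem 6.2). Section 7 lists what remains open.

**General notations and conventions.** The ground field has characteristic zero. We write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{0,1,\dots\}$. Vertical bars separate the entries of a sequence of terms or of elements of an operad.

## 2. The easterly wind order on forests

The order, its joins, and the top and bottom restrictions come from [Gir25]. We give short proofs of what we need, since the coordinates below are used throughout.

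### 2.1. Forests and positions

A *signature* is a set $\mathcal S$ with an arity map $\mathrm{ar}:\mathcal S\to\mathbb N$. A *term* is the leaf $*$ or an expression $s(t_1,\dots,t_r)$, where $s\in\mathcal S$ has arity $r$ and the $t_i$ are terms. Terms form the free operad $\mathfrak T(\mathcal S)$. By *node* we mean internal node. We write $s$ for the *corolla* $s(*,\dots,*)$.

A *forest* is a finite sequence $f=t_1|\cdots|t_m$ of terms different from the leaf. Its *size* is its number $n$ of nodes. The nodes are numbered $1,\dots,n$ in preorder, and their decorations form the *decoration word* $w_1\cdots w_n$.

A *slot* is a pair $(j,k)$ with $j\in[n]$ and $k\in[\mathrm{ar}(w_j)]$. A *position* is a slot or the symbol $\bot$. We order positions totally: $\bot$ is the least one, and

$$(j,k)<(j',k')\quad\text{if}\quad j<j',\ \text{ or }\ j=j'\text{ and }k>k'.$$

Set $p_f(i)=(j,k)$ if $i$ is the $k$-th child of $j$, and $p_f(i)=\bot$ if $i$ is a root. For instance, if $\mu$ is binary, the positions of $\mu(\mu,\mu)|\mu$ are $\bot,(1,1),(1,2),\bot$.

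**Lemma 2.1.** *Fix a word $w$ of length $n$. A sequence $p_1,\dots,p_n$ is the sequence of positions of a forest with decoration word $w$, necessarily unique, if and only if, for every $i$,*

$$p_i=(j,k)\quad\Longrightarrow\quad j<i\ \text{ and }\ p_m>p_i\text{ for all }j<m<i. \tag{2.1}$$

*In this forest, a node $j<i$ is an ancestor of $i$ if and only if every node $m$ with $j<m\leq i$ has a parent, and this parent is at least $j$.*

*Proof.* Call a slot *open* if it holds a leaf visited after the last node. A forest of size $i$ arises in exactly one way from a forest of size $i-1$, by placing the node $i$ in an open slot or as a new last root.

Open slots belong to the last node and its ancestors, so they decrease from left to right. After $i$ is placed in position $p_i$, the open slots are therefore the slots of $i$ and the previously open slots smaller than $p_i$. Hence $(j,k)$ is open just before $i$ is placed exactly when $j<i$ and $p_m>(j,k)$ for all $j<m<i$. This proves the first assertion.

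The proper descendants of $j$ form an interval $\{j+1,\dots,j+d\}$, and their parents are at least $j$. The node $j+d+1$, if it exists, is a root or has a parent smaller than $j$. This proves the second assertion. ∎

The *easterly wind order* is defined by $f\leq g$ if $f$ and $g$ have the same decoration word and $p_f(i)\leq p_g(i)$ for all $i$.

Adding a common root and padding with leaves turns our forests into the leaning forests of [Gir25, Section 4.3], and the two orders agree. Indeed, the only further condition there compares the ranks among the roots of a node that is a root of both forests. It holds automatically, because every root of $g$ is a root of $f$.

**Lemma 2.2.** *Fix a decoration word $w$ of length $n$.*

1. *The forests with decoration word $w$ form a lattice. Its least element is $w_1|\cdots|w_n$, and $p_{f\vee g}(i)=\max\{p_f(i),p_g(i)\}$.*
2. *If $f\leq g$ and $j$ is an ancestor of $i$ in $f$, then $j$ is an ancestor of $i$ in $g$.*
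3. *Let $P_1,\dots,P_n$ be sets of positions containing $\bot$. Among the forests $f$ with $p_f(i)\in P_i$ for all $i$, there is a greatest one. It is obtained by choosing, for $i=1,\dots,n$ in turn, the largest $p_i\in P_i$ satisfying (2.1).*

*Proof.* If $p_i$ satisfies (2.1), it still does after $p_1,\dots,p_{i-1}$ are increased. So the componentwise maximum of two forests is a forest. A finite join-semilattice with a least element is a lattice, which gives (1).

Point (2) follows from the last assertion of Lemma 2.1.

For (3), let $g$ be the greedy forest and let $f$ be any forest satisfying the constraints. Suppose that $p_f(m)\leq p_g(m)$ for all $m<i$. Then $p_f(i)$ is a permitted choice at step $i$, so $p_f(i)\leq p_g(i)$. ∎

### 2.2. Restrictions and concatenation

A set $I$ of nodes of a forest $h$ is *convex* if, whenever $j\in I$ is an ancestor of $i\in I$, the path from $j$ to $i$ lies in $I$. The *restriction* $h_I$ then has the nodes of $I$, renumbered increasingly. A node keeps its position if its parent is in $I$, and is a root otherwise.

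This defines a forest. Suppose that $i\in I$ has parent $j\in I$. Every $m\in I$ with $j<m<i$ is a descendant of $j$, so it keeps its position by convexity, and (2.1) is preserved.

**Lemma 2.3.** *Let $I$ be convex in $h$. If $h'\leq h$, then $I$ is convex in $h'$ and $h'_I\leq h_I$. If $h=h'\vee h''$, then $h_I=h'_I\vee h''_I$.*

*Proof.* Convexity in $h'$ follows from Lemma 2.2(2). Let $i\in I$. If the parent of $i$ in $h'$ lies in $I$, it is an ancestor of $i$ in $h$, so the parent of $i$ in $h$ lies in $I$ too.

Thus a root of $h_I$ is a root of $h'_I$. Any other node of $h_I$ keeps its position from $h$. This position is at least its position in $h'_I$, with equality when $p_{h'}(i)=p_h(i)$. Both assertions follow. ∎

Intervals of integers are convex in every forest. For $h$ of size $n$, put

$$\mathrm{top}_k\,h=h_{[k]},\qquad \mathrm{bot}_k\,h=h_{[n]\setminus[k]}.$$

By Lemma 2.3, these maps preserve the order and the joins. We denote by $f/g$ the concatenation of two forests.

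**Lemma 2.4.** *Let $f$, $g$, $h$ be forests of sizes $k$, $n-k$, $n$. Then $f/g\leq h$ if and only if $f\leq\mathrm{top}_k\,h$ and $g\leq\mathrm{bot}_k\,h$.*

*Proof.* Both sides impose the same decoration word on $h$ and the same inequalities on the nodes $i\leq k$. Let $i>k$. If $i$ comes from a root of $g$, neither side constrains it.

Otherwise $p_{f/g}(i)$ is a slot of a node greater than $k$, so it exceeds $\bot$ and all slots of the first $k$ nodes. Its comparison with $p_h(i)$ is therefore unchanged when these slots are replaced by $\bot$, which is what $\mathrm{bot}_k$ does. ∎

## 3. Fundamental bases for arbitrary operads

We now choose a factorization of each element of an operad in a way that is compatible with the top and bottom restrictions.

### 3.1. Natural Hopf algebras

An *operad* is a nonsymmetric operad $\mathcal O$ in sets, with unit $\mathbb 1$, satisfying the two hypotheses under which its natural Hopf algebra is defined in [Gir24, Gir25]:

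- it has a degree with values in $\mathbb N$, additive under composition and vanishing only on $\mathbb 1$;
- each element has finitely many factorizations $y\circ[y_1,\dots,y_r]$.

Elements of arity $0$ and $1$ are allowed.

The algebra $\mathbf N(\mathcal O)$ is freely generated by the symbols $\mathsf E_x$ for $x\neq\mathbb 1$. Its $\mathsf E$-basis is indexed by the *reduced words* $x_1|\cdots|x_m$, whose letters differ from $\mathbb 1$. With $\mathsf E_{\mathbb 1}=1$, the coproduct is

$$\Delta\mathsf E_x=\sum_{x=y\circ[y_1,\dots,y_r]}\mathsf E_y\otimes\mathsf E_{y_1}\cdots\mathsf E_{y_r}.$$

An element $x\neq\mathbb 1$ is *irreducible* if it is not of the form $y\circ_k z$ with $y,z\neq\mathbb 1$. By induction on the degree, the irreducible elements form the least generating set of $\mathcal O$.

### 3.2. Hereditary normal forms

Let $\mathcal S\subseteq\mathcal O\setminus\{\mathbb 1\}$ be a generating set, and let $\mathrm{ev}:\mathfrak T(\mathcal S)\to\mathcal O$ be the evaluation map. A *normal form* on $\mathcal S$ is a set of terms, called *normal*, that $\mathrm{ev}$ maps bijectively onto $\mathcal O\setminus\{\mathbb 1\}$. A forest is *normal* if all its terms are. Evaluation identifies normal forests with reduced words, and then

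$$\mathsf E_f\mathsf E_g=\mathsf E_{f/g}.$$

For a term $t\neq *$, let $\partial t$ be obtained by replacing its last node by a leaf. A normal form is *hereditary* if, for every normal term $t$, the term $\partial t$ and all subterms of $t$ are normal or equal to $*$. Removing last or first nodes one at a time shows that normal forests are then closed under all the maps $\mathrm{top}_k$ and $\mathrm{bot}_k$.

**Theorem 3.1.** *Every generating set of every operad carries a hereditary normal form.*

*Proof.* Order $\mathcal S$ totally, and declare $*$ larger than every element of $\mathcal S$. Encode a term by the word listing its decorations and leaves in preorder, and compare terms lexicographically. No such word is a proper prefix of another.

By finite factorizability and induction on the degree, each $x\neq\mathbb 1$ is the value of finitely many terms. Declare the least of them normal.

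Let $t$ be normal. Replacing a subterm of $t$ by a smaller term with the same value would produce a smaller term with value $\mathrm{ev}(t)$. So the subterms of $t$ other than leaves are normal.

Now write $t=u\circ_i s$, where $u=\partial t\neq *$ and $s$ decorates the last node. Suppose that $u'<u$ has the same value as $u$, and let $q$ be the first place where their words differ. The letter of $u'$ at place $q$ is the smaller one, so it is a node.

The word of $u$ has a node at some place at least $q$. Otherwise all the nodes of $u$ would lie in the common prefix, and $\mathrm{ev}(u')$ would have a larger degree than $\mathrm{ev}(u)$.

The $i$-th leaf of $u$ follows all the nodes of $u$, so it occurs after place $q$. The common prefix thus contains fewer than $i$ leaves, and the $i$-th leaf of $u'$ also occurs after place $q$. Grafting $s$ on these leaves changes neither word up to place $q$. Hence $u'\circ_i s<t$, and these two terms have the same value. This contradicts the normality of $t$. ∎

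When no generator has arity $0$, the normal monomials of Gröbner basis theory [DK10] also form a hereditary normal form, and they are closed under taking arbitrary factors. That stronger property is unattainable in general. Take $a$ binary, $c$ of arity $0$, and the single relation $a(c,*)=a(*,c)$. The term $a(c,c)$ is the only factorization of its value on $\{a,c\}$, and it contains both sides of the relation.

A generator occurring in a term of a hereditary normal form is itself a normal corolla. Discarding the other generators, we assume from now on that all corollas are normal.

### 3.3. Fundamental basis

Fix a hereditary normal form, and restrict the easterly wind order to the normal forests. Only finitely many forests share a decoration word. So, by triangularity, the formulas

$$\mathsf E_f=\sum_{h\text{ normal},\ h\geq f}\mathsf F_h,\qquad \mathsf H_f=\sum_{h\text{ normal},\ h\leq f}\mathsf F_h$$

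define two bases of $\mathbf N(\mathcal O)$, the *fundamental* and the *homogeneous* basis.

For normal forests $f$ and $g$, with $f$ of size $k$, their *shuffle* is

$$\mathrm{Sh}(f,g)=\{h\text{ normal}:\ \mathrm{top}_k\,h=f,\ \mathrm{bot}_k\,h=g\}.$$

**Theorem 3.2.** *For every operad, every hereditary normal form, and all normal forests $f$ and $g$,*

$$\mathsf F_f\mathsf F_g=\sum_{h\in\mathrm{Sh}(f,g)}\mathsf F_h. \tag{3.1}$$

*Proof.* We follow the computation used for free operads in [Gir25]. Let $\star$ be the bilinear product defined by the right-hand side of (3.1). By heredity, the top and bottom restrictions of a normal forest are normal. Hence $\mathsf E_f\star\mathsf E_g$ is the sum, without repetition, of the $\mathsf F_h$ with $h$ normal, $\mathrm{top}_k\,h\geq f$ and $\mathrm{bot}_k\,h\geq g$.

By Lemma 2.4, this sum is $\mathsf E_{f/g}=\mathsf E_f\mathsf E_g$. So $\star$ is the product of $\mathbf N(\mathcal O)$. ∎

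The shuffle has least element $f/g$, but it need not be an interval, whichever hereditary normal form is chosen. For instance, take ternary generators $a_1,a_2,a_3$ and a generator $b$ of arity $0$, subject to

$$a_1(b,b,*)=a_2(b,b,*)=a_3(b,b,*),\qquad a_1(b,*,b)=a_2(b,*,b)=a_3(b,*,b).$$

In any normal form on these generators, there is an $a=a_i$ for which neither $a(b,b,*)$ nor $a(b,*,b)$ is normal. Then $\mathrm{Sh}(a,\,b|b)$ has two maximal elements, $a(b,*,*)|b$ and $a(*,b,b)$.

## 4. Stable normal forms

A hereditary normal form is *stable* if the join of two normal forests with the same decoration word is always normal. We show that stability gives all of (1.1)–(1.3), and then construct stable normal forms.

### 4.1. Lattices and Möbius functions

Let $f$ be a normal forest. Call a node $i$ *mobile* if some normal forest $h>f$ differs from $f$ only in the position of $i$. Such forests form a chain, whose least element we denote by $f^i$. For a set $J$ of mobile nodes, let $f^J$ be the join of $f$ and the $f^i$ with $i\in J$.

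**Theorem 4.1.** *For a stable normal form, the normal forests with a given decoration word form a lattice. For every normal forest $f$,*

$$\mathsf F_f=\sum_{J}(-1)^{\#J}\,\mathsf E_{f^J}, \tag{4.1}$$

*where $J$ ranges over the sets of mobile nodes of $f$. The forests $f^J$ are distinct. Thus the Möbius function takes the value $(-1)^{\#J}$ at $(f,f^J)$ and vanishes at all other pairs $(f,h)$.*

*Proof.* The normal forests with decoration word $w$ are closed under joins and include $w_1|\cdots|w_n$, so they form a lattice.

Let $h>f$ be normal, and let $i$ be the first node whose positions in $f$ and $h$ differ. The forest

$$h'=(\mathrm{top}_i\,h)/(w_{i+1}|\cdots|w_n)$$

is normal by heredity, so $f\vee h'$ is normal by stability. This join differs from $f$ only at $i$, and $f<f\vee h'\leq h$. Hence $i$ is mobile and $f^i\leq h$.

So, for normal $h\geq f$, the set $J(h)=\{i\text{ mobile}:f^i\leq h\}$ is empty only when $h=f$. The forests $f^J$ are normal, and the right-hand side of (4.1) equals

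$$\sum_{h\text{ normal},\ h\geq f}\mathsf F_h\sum_{J\subseteq J(h)}(-1)^{\#J}=\mathsf F_f.$$

Finally, $f^J$ differs from $f$ exactly at the nodes of $J$. ∎

For free operads, this is an explicit formula for the Möbius function of the leaning forest lattices, by which the fundamental basis is defined in [Gir25].

### 4.2. Interval products and homogeneous basis

**Theorem 4.2.** *For a stable normal form and all normal forests $f$ and $g$, the set $\mathrm{Sh}(f,g)$ has a greatest element $f\backslash g$, and*

$$\mathsf F_f\mathsf F_g=\sum_{\substack{h\text{ normal}\\ f/g\,\leq\, h\,\leq\, f\backslash g}}\mathsf F_h,\qquad \mathsf H_f\mathsf H_g=\mathsf H_{f\backslash g}.$$

*Proof.* Let $k$ be the size of $f$, and put

$$D=\{h\text{ normal}:\ \mathrm{top}_k\,h\leq f,\ \mathrm{bot}_k\,h\leq g\}.$$

This finite set contains $f/g$. By Lemma 2.3 and stability, it is closed under joins, so it has a greatest element $f\backslash g$. By Lemma 2.3 again, it is a lower set among normal forests. Thus a normal forest $h$ belongs to $D$ if and only if $h\leq f\backslash g$.

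Together with Lemma 2.4, this shows that $\mathrm{Sh}(f,g)$ is the interval of normal forests from $f/g$ to $f\backslash g$. The first formula now follows from Theorem 3.2.

Summing (3.1) over the normal forests $f'\leq f$ and $g'\leq g$ gives

$$\mathsf H_f\mathsf H_g=\sum_{h\in D}\mathsf F_h=\mathsf H_{f\backslash g}.\qquad ∎$$

Stability is exactly the condition under which the homogeneous basis is the image of the one of the free operad.

**Proposition 4.3.** *Given a hereditary normal form on $\mathcal S$, let $\rho:\mathbf N(\mathfrak T(\mathcal S))\to\mathbf N(\mathcal O)$ be the linear map sending $\mathsf F_h$ to $\mathsf F_h$ if $h$ is normal, and to $0$ otherwise. Then $\rho$ is a surjective algebra morphism. It sends every element of the $\mathsf H$-basis to an element of the $\mathsf H$-basis if and only if the normal form is stable.*

*Proof.* By heredity, a shuffle in the free operad contains no normal forest unless both operands are normal. So $\rho$ is a morphism by Theorem 3.2, and it is clearly surjective.

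The element $\rho(\mathsf H_h)$ is the sum of the $\mathsf F_{h'}$ over the normal forests $h'\leq h$. It belongs to the $\mathsf H$-basis exactly when these forests have a greatest element, which is the case under stability.

Conversely, let $h=h'\vee h''$ with $h'$ and $h''$ normal. A greatest normal forest below $h$ lies above $h'$ and $h''$, so it equals $h$. ∎

### 4.3. Pattern avoidance

A term $\tau\neq *$ *occurs* in a forest $h$ if $\tau=h_I$ for a set $I$ of nodes connected by edges of $h$. Such a set is convex. An occurrence in a restriction of $h$ is an occurrence in $h$. So a normal form consisting of all the terms that avoid a set $\mathcal P$ of patterns is hereditary.

We call a normal form *quadratic* if it has this form and all the patterns have two nodes. For instance, the irreducible terms of a quadratic convergent presentation form a quadratic normal form. These are the set-theoretic Poincaré–Birkhoff–Witt bases of [Hof10, DK10].

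**Proposition 4.4.** *A normal form defined by the avoidance of $\mathcal P$ is stable if and only if no element of $\mathcal P$ is the join of two normal forests. In particular, quadratic normal forms are stable.*

*Proof.* The condition is clearly necessary. Conversely, let $h'$ and $h''$ be normal, and suppose that $\tau\in\mathcal P$ occurs in $h'\vee h''$ on a set $I$. Lemma 2.3 gives $\tau=h'_I\vee h''_I$, and both restrictions are normal.

The forests with a given decoration word of length two form a chain. A join of two of them is one of the operands, so it is normal when they are. ∎

In the quadratic case, the set $D$ in the proof of Theorem 4.2 is defined by separate conditions on the positions. Lemma 2.2(3) therefore computes $f\backslash g$ as follows. Take the terms of $g$ from left to right. Graft each of them on the leftmost slot of $f$ that is still open and creates no forbidden edge. As soon as there is no such slot, the remaining terms stay roots.

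For instance, the left combs form a quadratic normal form of the associative operad. The lattices are Boolean, and we obtain a ribbon basis of the noncommutative Faà di Bruno Hopf algebra [BFK06].

Stability is not confined to quadratic relations. Let $\mu$ be binary, and consider the relation

$$(xy)(zw)=((xy)z)w.$$

It defines one of the cubic quotients of the magmatic operad considered in [CCG18]. Oriented from left to right, the relation is a rotation, so rewriting terminates. The two overlaps are $((xy)(zw))(uv)$ and $(xy)((zw)(uv))$, and each rewrites to the left comb whichever step is applied first. So the terms avoiding $\mu(\mu,\mu)$ form a normal form.

By (2.1), a forest with decoration word $\mu\mu\mu$ and $p(3)=(1,2)$ must have $p(2)=(1,1)$. Hence $\mu(\mu,\mu)$ is not a join of smaller forests, and this normal form is stable. Here

$$\mathsf F_\mu\mathsf F_{\mu|\mu}=\mathsf F_{\mu|\mu|\mu}+\mathsf F_{\mu(*,\mu)|\mu}+\mathsf F_{\mu(\mu,*)|\mu},\qquad \mathsf H_\mu\mathsf H_{\mu|\mu}=\mathsf H_{\mu(\mu,*)|\mu}.$$

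### 4.4. Stable normal forms for every operad

An *edge type* of $\mathcal O$ is a triple $(s,k,s')$, where $s$ and $s'$ are irreducible and $k\in[\mathrm{ar}(s)]$. An edge has this type if it makes a node decorated by $s'$ the $k$-th child of a node decorated by $s$.

Let $\mathcal E$ be a set of edge types. An *$\mathcal E$-term* is a term other than the leaf, decorated by irreducible elements, all of whose edges have their types in $\mathcal E$. The set $\mathcal E$ is *independent* if distinct $\mathcal E$-terms have distinct values.

**Theorem 4.5.** *Let $\mathcal O$ be any operad.*

1. *For each independent set $\mathcal E$, there is a quadratic normal form of $\mathcal O$ whose terms are the $\mathcal E$-terms and some further corollas. Hence $\mathbf N(\mathcal O)$ has bases satisfying (1.1)–(1.3), for an order whose connected components are lattices. In this order, $s|s'<s\circ_k s'$ for all $(s,k,s')\in\mathcal E$.*
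2. *Every edge type belongs to a maximal independent set.*
3. *If $\mathcal O$ is free, the only maximal independent set is the set of all edge types, and it gives the bases of [Gir25].*

*Proof.* For (1), let $\mathcal S$ consist of the irreducible elements, together with all $x\neq\mathbb 1$ that are not the value of an $\mathcal E$-term. Forbid every term on $\mathcal S$ with two nodes, except those whose edge has its type in $\mathcal E$.

The terms avoiding these patterns are the $\mathcal E$-terms and the corollas of the added generators. By independence, they evaluate bijectively onto $\mathcal O\setminus\{\mathbb 1\}$. Proposition 4.4 and Theorems 4.1 and 4.2 now apply.

For (2), first let $\mathcal E=\{(s,k,s')\}$. The only $\mathcal E$-terms other than corollas are $s\circ_k s'$ when $s\neq s'$, and the iterates $s\circ_k(s\circ_k\cdots)$ when $s=s'$. Their values are reducible and have distinct degrees, so $\mathcal E$ is independent.

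A failure of independence involves two terms, hence finitely many edge types. The union of a chain of independent sets is therefore independent, and Zorn's lemma applies.

For (3), evaluation is injective on all the terms decorated by irreducible elements. With all edge types allowed, no generator is added and every forest is normal. ∎

## 5. Obstructions

Theorem 4.5 may add generators, and thereby lose order relations of degree two. We now show that this loss is sometimes forced.

### 5.1. Monoids

An operad all of whose elements have arity $1$ is a monoid, and its terms are words. In this case the answer is complete.

**Proposition 5.1.** *For a hereditary normal form of a monoid, the following are equivalent:*

1. *the normal form is quadratic;*
2. *the normal form is stable;*
3. *the product of any two elements of the $\mathsf H$-basis belongs to the $\mathsf H$-basis.*

*Proof.* Proposition 4.4 and Theorem 4.2 give (1) ⇒ (2) ⇒ (3).

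Assume (3). By heredity, the factors of a normal word are normal. It remains to show that a word $s_1\cdots s_n$ is normal whenever all its factors $s_is_{i+1}$ are.

For a generator $s$ we have $\mathsf H_s=\mathsf E_s$. So $\mathsf H_{s_1}\cdots\mathsf H_{s_n}=\mathsf E_{s_1|\cdots|s_n}$ is the sum of the $\mathsf F_h$ over all normal forests with decoration word $s_1\cdots s_n$. By (3), these forests have a greatest element $z$.

For each $i<n$, the forest whose only edge joins $i$ to $i+1$ is normal. Hence $p_z(i+1)=(i,1)$ for all $i<n$. So $z$ is the single word $s_1\cdots s_n$, which is therefore normal. ∎

### 5.2. Arbitrary partial orders

The next result makes no use of normal forms. The order is arbitrary in degrees three and higher.

**Theorem 5.2.** *Let $\mathcal S$ be a finite signature without elements of arity $0$. Let $\mathcal O$ be a quotient of $\mathfrak T(\mathcal S)$, graded by the number of nodes, in which distinct terms with at most two nodes remain distinct. Suppose that $\mathcal O$ has fewer than $\#\mathcal S$ elements of degree $3$.*

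*Let $\leq$ be any partial order on reduced words that compares only words of equal degree and agrees with the easterly wind order in degrees at most $2$. Define $\mathsf F$ and $\mathsf H$ by (1.1). Then at least one of the following properties fails:*

- (a) *all structure constants of the product on the $\mathsf F$-basis belong to $\mathbb N$;*
- (b) *the product of any two elements of the $\mathsf H$-basis belongs to the $\mathsf H$-basis.*

*In particular, (1.2) and (1.3) cannot both hold.*

*Proof.* Assume (a) and (b). Write $A\succeq B$ when the coefficients of $A-B$ on the $\mathsf F$-basis belong to $\mathbb N$. Then $x\leq y$ is equivalent to $\mathsf E_x\succeq\mathsf E_y$. So (a) implies that concatenation of words preserves the order on both sides.

For $s\in\mathcal S$ we have $\mathsf E_s=\mathsf F_s=\mathsf H_s$. By (b), for all $s,t,u\in\mathcal S$ there is a word $z_{stu}$ with $\mathsf E_{s|t|u}=\mathsf H_{z_{stu}}$. In other words,

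$$C_{stu}:=\{y:y\geq s|t|u\}=\{y:y\leq z_{stu}\}.$$

This set is both an upper and a lower set, and it has a least element. It is therefore a connected component of the poset. Distinct triples give distinct least elements, so they give disjoint components.

The words $z_{sss}$, for $s\in\mathcal S$, are thus distinct. There are fewer than $\#\mathcal S$ one-letter words of degree $3$, so some $z=z_{aaa}$ has at least two letters. It begins or ends with a letter of degree $1$. The two cases are exchanged by reading the concatenations and products below backwards, so we suppose that $z=y|s$, with $s\in\mathcal S$ and $y$ of degree $2$.

There are $t,u\in\mathcal S$ with $t|u\leq y$. Then $z\in C_{tus}$, so $t=u=s=a$. The words above $a|a$ form a chain whose greatest element is $x=a\circ_1a$. Hence $z=y|a\leq x|a$, and the maximality of $z$ gives $z=x|a$.

Since $a|a|a\leq a|x$, the word $a|x$ belongs to $C_{aaa}$. Therefore $a|x\leq x|a$, and consequently

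$$a|a|x\ \leq\ a|x|a\ \leq\ x|a|a.$$

Put $P=\mathsf E_x$ and $Q=\mathsf E_a^2-P$. Both are nonzero, and $P,Q\succeq0$. The inequality above gives $(P+Q)P\succeq P(P+Q)$, that is, $QP\succeq PQ$. By (a),

$$\mathsf E_{a|a|a|a}=P^2+PQ+QP+Q^2\ \succeq\ 2PQ.$$

All coefficients of the left-hand side on the $\mathsf F$-basis are $0$ or $1$, while those of $PQ$ belong to $\mathbb N$. Hence $PQ=0$. This is impossible in a free associative algebra. ∎

Such operads exist in every arity $r\geq1$. Take two generators of arity $r$ and, for each $n\geq3$, identify all the terms with $n$ nodes. This is an operad congruence, and the quotient has one element of degree $3$.

For this operad, every choice of factorizations on the irreducible elements induces the easterly wind order in degrees at most $2$. So no such choice extends both theorems of [Gir25]. Theorems 3.1 and 3.2 give an order with all the relations of degree two and property (a). Theorem 4.5 gives an order with fewer relations of degree two and both properties. By Theorem 5.2, these two achievements cannot be combined.

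## 6. Coproduct on the fundamental basis of a free operad

In this section $\mathcal O=\mathfrak T(\mathcal S)$, so every forest is normal. The argument is in the spirit of [AS05].

### 6.1. Greedy shuffles

A set $I$ of nodes of a forest $h$ is *admissible* if it contains all the ancestors of its elements. Both $I$ and its complement $\bar I$ are then convex. By [Gir24] (see also [Gir25, Section 5.2]),

$$\Delta\mathsf E_h=\sum_{I\text{ admissible for }h}\mathsf E_{h_I}\otimes\mathsf E_{h_{\bar I}}. \tag{6.1}$$

Let $f$ and $g$ be forests of sizes $k$ and $n-k$, and let $I\subseteq[n]$ have $k$ elements. Renumber the nodes of $f$ increasingly by $I$, and those of $g$ by $\bar I$. This gives a decoration word $w$ of length $n$. Define sets of positions as follows.

- For $i\in I$, the set $P_i$ consists of $\bot$ and the slots of nodes of $I$ that are at most $p_f(i)$.
- For $i\in\bar I$, the set $P_i$ consists of $\bot$, all slots of nodes of $I$, and the slots of nodes of $\bar I$ that are at most $p_g(i)$.

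The *greedy shuffle* $f\cup_Ig$ is the greatest forest with decoration word $w$ whose positions lie in these sets. It is computed in one pass by Lemma 2.2(3).

**Lemma 6.1.** *A forest $h$ of size $n$ satisfies $h\leq f\cup_Ig$ if and only if $I$ is admissible for $h$, $h_I\leq f$ and $h_{\bar I}\leq g$.*

*Proof.* The three conditions say precisely that $h$ has decoration word $w$ and that $p_h(i)\in P_i$ for all $i$. So they imply $h\leq f\cup_Ig$, and they hold for $f\cup_Ig$ itself.

They also pass to smaller forests. Admissibility does so by Lemma 2.2(2), and the two inequalities by Lemma 2.3. ∎

### 6.2. The coproduct

**Theorem 6.2.** *For every signature and every forest $h$,*

$$\Delta\mathsf F_h=\sum_{(f,I,g)\,:\ f\cup_Ig=h}\mathsf F_f\otimes\mathsf F_g. \tag{6.2}$$

*In particular, all structure constants of the coproduct on the fundamental basis belong to $\mathbb N$.*

*Proof.* Let $\Delta'$ be the linear map defined by the right-hand side of (6.2). Then

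$$\Delta'\mathsf E_h=\sum_{(f,I,g)\,:\ h\leq f\cup_Ig}\mathsf F_f\otimes\mathsf F_g.$$

By Lemma 6.1, this is the sum over the admissible sets $I$ of

$$\Big(\sum_{f\geq h_I}\mathsf F_f\Big)\otimes\Big(\sum_{g\geq h_{\bar I}}\mathsf F_g\Big)=\mathsf E_{h_I}\otimes\mathsf E_{h_{\bar I}}.$$

By (6.1), $\Delta'=\Delta$. ∎

In the dual basis, (6.2) reads

$$\mathsf F^*_f\mathsf F^*_g=\sum_I\mathsf F^*_{f\cup_Ig},$$

with one term for each of the $\binom nk$ sets $I$. For one unary generator, this is Gessel's shuffle rule for fundamental quasisymmetric functions [Ges84]. For a binary generator $\mu$ we have, for instance,

$$\mathsf F^*_{\mu|\mu}\mathsf F^*_\mu=\mathsf F^*_{\mu|\mu(\mu,*)}+\mathsf F^*_{\mu(\mu,*)|\mu}+\mathsf F^*_{\mu|\mu|\mu}.$$

This positivity does not extend to all stable normal forms. Take one ternary generator $a$, identify all terms with the same number of nodes, and choose the left combs as normal terms. Then $\mathsf F_{a|a}=\mathsf E_a^2-\mathsf E_{a\circ_1a}$, and the coefficient of $\mathsf F_a\otimes\mathsf F_a$ in its coproduct is $2-3=-1$.

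## 7. Conclusion and open questions

The two product theorems of [Gir25] behave differently outside the free case. The shuffle rule for the fundamental basis holds on every generating set of every operad. The interval rule and the multiplicativity of the homogeneous basis hold for stable normal forms. These always exist, but not always on the irreducible generators.

Proposition 5.1 characterizes the multiplicativity of the $\mathsf H$-basis only for monoids. In higher arities, we have proved that stability is sufficient, and that it is necessary for the compatibility with the free case in Proposition 4.3. An exact criterion for multiplicativity alone, in terms of forbidden patterns, remains to be found.

We have not computed the antipode on the new bases, nor the coproduct on the $\mathsf H$-basis. The questions of [Gir25] on the cofreeness and self-duality of $\mathbf N(\mathfrak T(\mathcal S))$ also remain open. Theorem 6.2 describes the dual algebra on an explicit basis and may help to study them.

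## References

- [AS05] M. Aguiar and F. Sottile. Structure of the Malvenuto–Reutenauer Hopf algebra of permutations. *Advances in Mathematics*, 191:225–275, 2005.
- [BFK06] C. Brouder, A. Frabetti, and C. Krattenthaler. Non-commutative Hopf algebra of formal diffeomorphisms. *Advances in Mathematics*, 200:479–524, 2006.
- [BG16] J.-P. Bultel and S. Giraudo. Combinatorial Hopf algebras from PROs. *Journal of Algebraic Combinatorics*, 44:455–493, 2016.
- [BGLPV21] N. Bergeron, R. S. González D'León, S. X. Li, C. Y. A. Pang, and Y. Vargas. Hopf algebras of parking functions and decorated planar trees. arXiv:2109.05434, 2021.
- [CCG18] C. Chenavier, C. Cordero, and S. Giraudo. Quotients of the magmatic operad: lattice structures and convergent rewrite systems. arXiv:1809.05083, 2018.
- [DK10] V. Dotsenko and A. Khoroshkin. Gröbner bases for operads. *Duke Mathematical Journal*, 153:363–396, 2010.
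- [Ges84] I. M. Gessel. Multipartite P-partitions and inner products of skew Schur functions. *Contemporary Mathematics*, 34:289–317, 1984.
- [Gir24] S. Giraudo. Polynomial realizations of Hopf algebras built from nonsymmetric operads. arXiv:2406.12559, 2024.
- [Gir25] S. Giraudo. Fundamental and homogeneous bases of Hopf algebras built from nonsymmetric operads. arXiv:2507.02165, 2025.
- [GKLLRT95] I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh, and J.-Y. Thibon. Noncommutative symmetric functions. *Advances in Mathematics*, 112:218–348, 1995.
- [Hof10] E. Hoffbeck. A Poincaré–Birkhoff–Witt criterion for Koszul operads. *Manuscripta Mathematica*, 131:87–110, 2010.
- [LR02] J.-L. Loday and M. Ronco. Order structure on the algebra of permutations and of planar binary trees. *Journal of Algebraic Combinatorics*, 15:253–270, 2002.
- [ML14] M. Méndez and J. Liendo. An antipode formula for the natural Hopf algebra of a set operad. *Advances in Applied Mathematics*, 53:112–140, 2014.
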